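\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{\textbf{Precoloring Two Vertices in Planar Graphs with One Triangle:\\ A Correction and a Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Triangle-free planar graphs are $3$-colorable, even when the colors of two non-adjacent vertices are prescribed. La, Lu\v{z}ar, and \v{S}torgel stated that this remains true in the presence of one triangle. We show that their statement is false: it has a counterexample on seven vertices. It does hold if the two colors differ or if neither vertex lies on the triangle, and we prove this by one short induction. In the remaining case, we determine exactly when the precoloring extends.
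\end{abstract}

\section{Introduction}

A \emph{$3$-coloring} of a graph gives each vertex one of three colors so that the ends of every edge differ. Gr\"{o}tzsch~\cite{Gro} proved that planar graphs without triangles have such a coloring, and by the Gr\"{u}nbaum--Aksenov Theorem~\cite{Aks}, up to three triangles may be allowed.

Kostochka and Yancey derived the Gr\"{o}tzsch Theorem from a bound for \emph{$4$-critical} graphs, i.e., graphs that are not $3$-colorable although all their proper subgraphs are.

\begin{theorem}[\cite{KY}]\label{thm:KY}
A $4$-critical graph with $n$ vertices and $m$ edges satisfies $5n-3m\le 2$.
\end{theorem}

Borodin, Kostochka, Lidick\'{y}, and Yancey~\cite{BKLY} used this bound to shorten the proofs of several classical results, including the following one.

\begin{theorem}[\cite{Gro,BKLY}]\label{thm:five}
In a triangle-free plane graph, every $3$-coloring of a facial cycle of length at most $5$ extends to the whole graph.
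\end{theorem}

They also reproved a theorem of Aksenov, Borodin, and Glebov~\cite{ABG2}, by which the colors of two non-adjacent vertices of a triangle-free planar graph can be prescribed arbitrarily. The main theorem of La, Lu\v{z}ar, and \v{S}torgel~\cite[Theorem~1.6]{LLS} asserts the same for planar graphs with at most one triangle.

\bigskip
That assertion cannot be proved at full strength, because it is false. Take a $5$-cycle $x_1x_2x_3x_4x_5$. Join a vertex $u$ inside it to $x_1,x_3,x_5$, and join a vertex $v$ outside it to $x_2,x_4$ (Figure~\ref{fig:ex}). The only triangle is $ux_1x_5$, and $u$ and $v$ are not adjacent. If they receive the same color, then only two colors remain for the $5$-cycle. The same construction works with any longer odd cycle.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,minimum size=17pt}]
\node (x1) at (234:1.4) {$x_1$};
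\node (x2) at (162:1.4) {$x_2$};
\node (x3) at (90:1.4) {$x_3$};
\node (x4) at (18:1.4) {$x_4$};
\node (x5) at (306:1.4) {$x_5$};
\node[fill=gray!25] (u) at (0,0) {$u$};
\node[fill=gray!25] (v) at (0,2.5) {$v$};
\draw (x1)--(x2)--(x3)--(x4)--(x5)--(x1);
\draw (u)--(x1) (u)--(x3) (u)--(x5);
\draw (v) to[bend right=25] (x2) (v) to[bend left=25] (x4);
\end{tikzpicture}
\caption{No $3$-coloring gives $u$ and $v$ the same color.}
\label{fig:ex}
\end{figure}

The gap is in the proof of~\cite[Theorem~3.2]{LLS}. Induction is applied there after two opposite vertices of a $4$-face are identified, but the identification may make $u$ and $v$ adjacent. In Figure~\ref{fig:ex}, every such identification either does so or creates a second triangle.

Our main result is a short proof of the following corrected statement.

\begin{theorem}\label{thm:main}
Let $u$ and $v$ be non-adjacent vertices of a planar graph $G$ with at most one triangle. A coloring of $u$ and $v$ extends to a $3$-coloring of $G$ if the two colors differ, or if neither vertex lies on a triangle.
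\end{theorem}

The argument in~\cite{LLS} consists of two inductions with eight cases in total. Besides Theorems~\ref{thm:KY} and~\ref{thm:five}, it uses the Gr\"{u}nbaum--Aksenov Theorem, the result of~\cite{ABG2}, the description of the graphs attaining equality in Theorem~\ref{thm:KY}, and a result of~\cite{BDKLY} on their triangles. Our proof is one induction and uses only Theorems~\ref{thm:KY} and~\ref{thm:five}.

As in~\cite{KY,BKLY,LLS}, we find a $4$-face by counting and identify two of its opposite vertices. The saving comes from letting this step create new triangles, as long as each side of each triangle contains $u$, $v$, or one fixed point. The idea of allowing short cycles around a fixed point is not new; see~\cite[Theorem~13]{DKT} and the form of Aksenov's theorem in~\cite[Theorem~1.3]{DL2}.

Our second result settles the case that Theorem~\ref{thm:main} leaves out. Together, the two theorems cover every instance in which the assertion of~\cite{LLS} is true.

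\begin{theorem}\label{thm:exact}
Let $G$ be a plane graph with exactly one triangle, and let $u$ and $v$ be non-adjacent vertices with $u$ on the triangle. The following are equivalent.
\begin{itemize}
\item[$(i)$] No $3$-coloring of $G$ gives $u$ and $v$ the same color.
\item[$(ii)$] $G$ has a connected subgraph whose face boundaries, all traced in the same rotational sense, are one triangle $uaa'$, one $5$-cycle $abvxy$, and some $4$-cycles.
\end{itemize}
\end{theorem}

In Figure~\ref{fig:ex}, the two odd faces are $ux_1x_5$ and $x_1x_2vx_4x_5$. The proof of Theorem~\ref{thm:exact} is longer than that of Theorem~\ref{thm:main}, and it needs further known results on precolored cycles.

\section{Preliminaries}

Graphs are simple, and plane graphs are drawn on the sphere. A cycle thus has two \emph{sides}, which are open disks. We write $\ell(\alpha)$ for the length of a face $\alpha$. For a connected plane graph with $n$ vertices and $m$ edges, Euler's Formula gives
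\begin{equation}\label{eq:euler}
\sum_{\alpha}\bigl(\ell(\alpha)-5\bigr)=5n-3m-10 .
\end{equation}

We consider plane graphs $G$ with two specified non-adjacent vertices $u,v$ and a specified point $p$ in a face. We call $u$, $v$, and $p$ the \emph{marks}. A side or a face is \emph{unmarked} if it contains no mark; marks on its boundary do not count. We say that $G$ is \emph{admissible} if no triangle has an unmarked side.

A $3$-coloring is \emph{good} if $u$ and $v$ have the same color. An \emph{obstacle} is an admissible graph that has no good coloring, while each of its proper subgraphs containing $u$ and $v$ has one. Every admissible graph without a good coloring contains an obstacle.

Let $\alpha=v_1v_2v_3v_4$ be a $4$-face with $v_1v_3\notin E(G)$. The \emph{diagonal} $d=v_1v_3$ is a new edge drawn in $\alpha$ and avoiding $p$. It cuts $\alpha$ into two \emph{halves}, with \emph{corners} $v_2$ and $v_4$. The plane graph $G/d$ arises by contracting $d$ and keeping one edge from each parallel class. Each of its $3$-colorings yields one of $G$.

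\medskip
The rest of this section is needed only for Theorem~\ref{thm:exact}. The \emph{excess} of a set of faces is the sum of $\ell(\alpha)-4$ over its members. A plane graph $D\ne C$ with outer cycle $C$ is \emph{$C$-critical} if, for every proper subgraph $D'\supseteq C$, some $3$-coloring of $C$ extends to $D'$ but not to $D$.

\begin{theorem}\label{thm:disk}
Let $D$ be a $C$-critical plane graph with outer cycle $C$.
\begin{itemize}
\item[$(a)$] \textup{(Aksenov~\cite{Aks})} If $|C|=5$ and $D$ has exactly one triangle, then all inner faces other than the triangle have length $4$.
\item[$(b)$] \textup{(Gimbel and Thomassen~\cite{GT})} If $|C|=6$ and $D$ is triangle-free, then all inner faces have length $4$.
\item[$(c)$] \textup{(Aksenov, Borodin, and Glebov~\cite{ABG7}; see also~\cite{DL1})} If $|C|=7$ and $D$ is triangle-free, then one inner face has length $5$ and all others have length $4$.
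\end{itemize}
\end{theorem}

All three parts are stated in this language in~\cite{BDKLY}. They apply to obstacles as follows. Suppose that a side of a cycle $C$ in an obstacle is not a face and contains neither $u$ nor $v$. Then the subgraph $D$ drawn in its closure is $C$-critical. Indeed, replacing $D$ by a proper subgraph $D'\supseteq C$ gives a graph with a good coloring, whose restriction to $C$ cannot extend to $D$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:exact}}

We begin with the basic properties of obstacles.

\begin{lemma}\label{lem:basic}
Let $G$ be an obstacle.
\begin{itemize}
\item[$(a)$] The vertices $u$ and $v$ have no common neighbor, and all other vertices have degree at least $3$.
\item[$(b)$] Every unmarked side of a cycle of length at most $5$ is a face.
\item[$(c)$] Some unmarked face is bounded by a $4$-cycle.
\item[$(d)$] If the ends of a diagonal $d$ are not marks, then $G/d$ is admissible and has no good coloring.
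\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ If $x$ were a common neighbor, a good coloring of $G-ux$ would be one of $G$. A vertex other than $u,v$ of degree at most $2$ could be deleted and colored last.

\smallskip
$(b)$ By admissibility, the subgraph in the closure of the side is triangle-free. If the side is not a face, delete everything in it, take a good coloring of the rest, and extend it by Theorem~\ref{thm:five}. This is a contradiction.

\smallskip
$(c)$ Suppose that neither $u$ nor $v$ is isolated. By $(a)$ and minimality, identifying them gives a $4$-critical graph with one vertex fewer and equally many edges. That graph is $2$-connected, so $G$ is connected. By Theorem~\ref{thm:KY}, the sum in~\eqref{eq:euler} is at most $-3$. The only marked face, the one containing $p$, contributes at least $-2$.

If $u$ or $v$ is isolated, then deleting the isolated vertices leaves a $4$-critical graph. For this graph the sum is at most $-8$, and the marked faces contribute at least $-6$.

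Either way, some unmarked face has length at most $4$. Its boundary is not a triangle, by admissibility. It is not a path either, since $G$ is not a forest. Hence it is a $4$-cycle.

\smallskip
$(d)$ Let $d=v_1v_3$ lie in the face $\alpha=v_1v_2v_3v_4$. The vertices $u$ and $v$ remain non-adjacent in $G/d$, and a good coloring of $G/d$ would yield one of $G$. A triangle of $G/d$ comes either from a triangle of $G$, whose sides keep their marks, or from a path $v_1xyv_3$.

Suppose that the cycle formed by such a path and $d$ has an unmarked side $\Delta$. It contains one half of $\alpha$, say with corner $v_2$. Remove the closure of this half from $\Delta$. If $v_2\in\{x,y\}$, what remains is an unmarked side of a triangle of $G$, which is impossible. Otherwise, what remains is an unmarked side of the $5$-cycle $v_1xyv_3v_2$. It is a face by $(b)$, so $v_2$ has degree $2$. But $v_2\in\Delta$ is not a mark, contrary to $(a)$.
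\end{proof}

Theorem~\ref{thm:main} will follow from a statement that allows any number of triangles.

\begin{theorem}\label{thm:marks}
If $G$ is admissible and neither $u$ nor $v$ lies on a triangle, then $G$ has a good coloring.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with $|V(G)|+|E(G)|$ minimum. It is an obstacle, so it has a $4$-face $\alpha=v_1v_2v_3v_4$.

We can label $\alpha$ so that $v_1$ and $v_3$ are non-adjacent and are not marks. Indeed, if a mark lies on $\alpha$, call it $v_2$; its neighbors are not marks, and they are non-adjacent since $v_2$ is on no triangle. If no mark lies on $\alpha$, note that by planarity $v_1v_3$ and $v_2v_4$ are not both edges.

Contract the diagonal $v_1v_3$. By Lemma~\ref{lem:basic}$(d)$ and minimality, a mark, say $u$, now lies on a triangle. Hence, up to exchanging $v_1$ and $v_3$, the graph $G$ contains a path $v_1uyv_3$. Neither $u$ nor $y$ lies on $\alpha$, for otherwise $uyv_3$ or $uyv_1$ would be a triangle. So this path and the diagonal form a cycle separating $v_2$ from $v_4$.

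It follows that $v_2$ and $v_4$ are non-adjacent. Neither of them is $v$, since $v_1$ would be a common neighbor of $u$ and $v$. We may therefore contract $v_2v_4$ instead, and obtain in the same way a path of length $3$ between $v_2$ and $v_4$ with a mark as an inner vertex. This mark is not $u$, since $uv_1v_2$ or $uv_1v_4$ would be a triangle. So it is $v$.

By planarity, the two paths share an inner vertex. Thus $u$ and $v$ are at distance at most $2$, contrary to Lemma~\ref{lem:basic}$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since colors can be permuted, it only matters whether the two prescribed colors are equal. Suppose that they are, so neither vertex lies on a triangle. If $G$ has a triangle, place $p$ in its side that does not contain $u$; otherwise, place $p$ in any face. Then Theorem~\ref{thm:marks} applies.

Suppose that the colors differ. As $u$ and $v$ are non-adjacent, one of them, say $v$, is on no triangle. Attach a new vertex $u'$ of degree $1$ to $u$. By the previous paragraph, some $3$-coloring gives $u'$ and $v$ the same color, and so it gives $u$ and $v$ different colors.
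\end{proof}

\bigskip
We now turn to Theorem~\ref{thm:exact}. We first determine the face lengths of an obstacle by comparing it with a smaller one, in the manner of~\cite{BDKLY}.

\begin{lemma}\label{lem:lift}
Let $d$ be a diagonal of a $4$-face $\alpha$ of an obstacle $G$. Let $\Gamma$ be a cycle of $G+d$ whose image in $G/d$ is a cycle of length $k\in\{4,5\}$, and let $\Delta$ be an unmarked side of $\Gamma$. Then the faces of $G$ other than $\alpha$ that lie in $\Delta$ form a non-empty set of excess $k-4$.
\end{lemma}

\begin{proof}
If $d$ is not on $\Gamma$, then $\Delta$ is a $k$-face by Lemma~\ref{lem:basic}$(b)$. It is not $\alpha$, whose boundary becomes a path in $G/d$.

Otherwise, write $\alpha=v_1v_2v_3v_4$ so that $d=v_1v_3$ and $\Delta$ contains the half with corner $v_2$. Let $\Delta'$ be $\Delta$ without the closure of this half. If $v_2$ is not on $\Gamma$, then $\Delta'$ is a side of a $(k+2)$-cycle. It is not a face, since $v_2$ has degree at least $3$, so Theorem~\ref{thm:disk}$(b)$ or $(c)$ gives the result.

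If $v_2$ is on $\Gamma$, it splits $\Gamma-d$ into two paths. Neither has length $2$, since together with an edge of $\alpha$ it would form a triangle with an unmarked side. So their lengths are $1$ and $k-1$. Then $\Delta'$ is a side of a $k$-cycle, and hence a face.
\end{proof}

\begin{lemma}\label{lem:faces}
Let $G$ be an obstacle with exactly one triangle $T$, and let $u\in V(T)$. Then $G$ is connected, and its faces are bounded by $T$, one $5$-cycle, and some $4$-cycles. The face bounded by $T$ contains $p$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. By Theorem~\ref{thm:main}, $G$ is $3$-colorable. So $v$ is not isolated, and $G$ is connected, as in the proof of Lemma~\ref{lem:basic}$(c)$. If $v$ had only one neighbor, Theorem~\ref{thm:main} would color that neighbor differently from $u$, and $v$ could take the color of $u$. Hence all degrees are at least $2$, and faces of length at most $5$ are bounded by cycles.

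The side of $T$ not containing $v$ contains $p$. It is a face, for otherwise we could delete its contents, take a good coloring, and complete it with a suitably permuted $3$-coloring of $G$. We denote this face by $T$ too. As $u$ lies on its boundary, the following holds, even after a diagonal is added:
\begin{equation}\label{eq:side}
\text{a side of a cycle that contains neither $p$ nor $v$ is unmarked.}
\end{equation}

All other faces have length at least $4$, so it suffices to show that the set of all faces has excess $0$. Opposite vertices of a $4$-face are non-adjacent, since there is only one triangle. Call a diagonal \emph{blocked} if its ends are joined by a path of length $3$ with no inner vertex on the face.

\begin{claim}\label{cl:fold}
The lemma holds for $G$ if some unblocked diagonal $d$ does not end at $v$, and $u$ and $v$ remain non-adjacent in $G/d$.
\end{claim}

\noindent\emph{Proof.}
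Form $G/d$, keeping the edges of $T$. Its only triangle is $T$, so it is admissible and contains an obstacle $K$. By Theorem~\ref{thm:marks}, $K$ contains $T$, and induction applies to $K$. Each face of $K$ other than $T$ corresponds to a side of a cycle of $G+d$, which is unmarked by~\eqref{eq:side}. Every face of $G$, except $T$ and the $4$-face containing $d$, lies in exactly one of these sides. By Lemma~\ref{lem:lift}, $G$ has the same total excess as $K$, namely $0$.\hfill$\blacklozenge$

\medskip\noindent
{\bf Case 1:} \textit{Every $4$-face is incident with $v$.}\quad
Take a $4$-face $\alpha=v_1v_2v_3v_4$ with $v_2=v$, and let $d=v_1v_3$. By Lemma~\ref{lem:basic}$(a)$, $u$ is not on $\alpha$. By Claim~\ref{cl:fold}, we may assume that a path blocks $d$. It cuts the complement of $\alpha$ into two disks, bounded by $5$-cycles through $v_2$ and $v_4$, respectively. The second disk is not a face, as $v_4$ has degree at least $3$, so it contains $p$ by~\eqref{eq:side} and Lemma~\ref{lem:basic}$(b)$. The first is then a $5$-face. Thus $\alpha$ is the only $4$-face at $v$, and hence the only $4$-face of $G$.

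However, by Lemma~\ref{lem:basic}$(c)$ and $(d)$, the graph $G/d$ contains an obstacle with an unmarked $4$-face. Lemma~\ref{lem:lift} now gives a second $4$-face of $G$, a contradiction.

\medskip\noindent
{\bf Case 2:} \textit{Some $4$-face $\alpha=v_1v_2v_3v_4$ is not incident with $v$.}\quad
We first show that $\alpha$ can be chosen with an unblocked diagonal, using a well-known crossing argument (cf.~\cite[Lemma~10]{BKLY} and~\cite{LLS}). If both diagonals are blocked, the two paths share an inner vertex $z$. It is adjacent to two consecutive vertices of $\alpha$, and so it lies on $T$. After relabeling, $T=v_1v_2z$ and the paths are $v_1zyv_3$ and $v_2zxv_4$. Here $x\ne y$, as otherwise $xv_3v_4$ is a second triangle.

The paths $zxv_4$ and $zyv_3$ cut the complement of the faces $\alpha$ and $T$ into three disks. Two of them are bounded by $zv_1v_4x$ and $zv_2v_3y$, and their closures share only $z\neq v$. By symmetry, the closure of the first avoids $v$, so that disk is a $4$-face. Its diagonal $zv_4$ is blocked by $zyv_3v_4$, which has no inner vertex on $T$. By the crossing argument, its other diagonal is unblocked.

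So we may assume that $v_1v_3$ is unblocked. Claim~\ref{cl:fold} applies unless, up to symmetry, $v_1=u$ and $vv_3\in E(G)$. In that situation it applies to $v_2v_4$, unless a path $Q$ blocks this diagonal. Such a path cuts the complement of $\alpha$ into disks $\Delta_1$ and $\Delta_3$, bounded by $5$-cycles through $v_1$ and $v_3$. All vertices of $Q$ are within distance $2$ of $u$, so $v$ is not on $Q$, and therefore $v\in\Delta_3$. The face $T$ is incident with $u$, so it lies in $\Delta_1$.

By Theorem~\ref{thm:disk}$(a)$, the faces in $\Delta_1$ have excess $-1$. Cut the closure of $\Delta_3$ open along $v_3v$, doubling $v_3$ and this edge. We get a triangle-free plane graph whose outer cycle $C$ has length $7$ and passes through $v$. It differs from $C$ because $v$ has a second neighbor, and it is $C$-critical by the argument following Theorem~\ref{thm:disk}. By Theorem~\ref{thm:disk}$(c)$, the faces in $\Delta_3$ have excess $1$. So the total excess is $0$.
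\end{proof}

It remains to locate the $5$-face. We use the standard orientation defined by a $3$-coloring (see, e.g.,~\cite{DL2}).

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Given a $3$-coloring $\varphi$ with colors in $\mathbb{Z}_3$, direct each edge from color $i$ to color $i+1$. For a walk $W$, let $\omega(W)$ be the number of forward steps minus the number of backward steps. This number has the parity of the length of $W$, and modulo $3$ it equals the color of the last vertex minus that of the first. So $\omega=0$ on $4$-cycles, and $\omega=\pm3$ on triangles and $5$-cycles. The values on the faces of a connected plane graph, all traced in the same sense, sum to $0$.

\smallskip
Assume $(ii)$, and suppose that $\varphi(u)=\varphi(v)$. Then $\omega(uabv)=\pm3$. Replacing $\varphi$ by $-\varphi$ if necessary, all three steps of this walk are forward. This forces $\omega=3$ on both cycles $uaa'$ and $abvxy$. The values on the faces then sum to $6$, a contradiction.

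\smallskip
Assume $(i)$. Place $p$ in the side of the triangle $T$ not containing $v$, and take an obstacle $K\subseteq G$. It contains $T$ by Theorem~\ref{thm:marks}, so Lemma~\ref{lem:faces} describes its faces. From now on we work in $K$. For any $3$-coloring and any cycle, summing over the side without the $5$-face shows that $\omega\in\{0,\pm3\}$. Hence $T$ is always the only directed cycle.

To \emph{shift} a coloring at a vertex $t$, add $1$ to the colors of all vertices reachable from $t$ by directed paths, including $t$. The result is a $3$-coloring, in which exactly the edges entering this set are reversed.

Choose $\varphi$ with $\varphi(v)=\varphi(u)+1$. There is a directed path $P$ from $u$ to $v$, for otherwise shifting at $u$ gives a good coloring. No vertex of $T$ is reachable from $v$, since $v$ is on no directed cycle. Let $\psi$ arise by shifting $\varphi$ at $v$. Then $\psi$ agrees with $\varphi$ on $T$, and $\psi(u)=\psi(v)+1$. As before, $\psi$ has a directed path $P'$ from $v$ to $u$. The path $P$ enters the shifted set exactly once, so under $\psi$ the closed walk $PP'$ has exactly one backward step.

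Split this walk at repeated vertices into cycles and edges traversed back and forth. Let $Z$ be the piece with the backward step. All other pieces are directed, and so equal $T$. Since $\omega(Z)=|Z|-2$, the length of $Z$ is $2$ or $5$. Moreover, $Z$ contains $v$ and some vertex $a$ of $T$. The distance between $u$ and $v$ in $K$ is at least $3$, so $a\ne u$ and $Z$ is a $5$-cycle, which we can write as $abvxy$. By~\eqref{eq:side} and Lemma~\ref{lem:basic}$(b)$, it bounds the $5$-face. Write $T=uaa'$.

Finally, we compare the senses of these two cycles. We have $\omega(uabv)=1$ under $\varphi$ and $\omega(uabv)=-1$ under $\psi$, while $\varepsilon=\omega(ua)$ is the same under both. So under one of them, $\omega(abv)=-2\varepsilon$. Under that coloring, the cycle $abvxy$ has value $-3\varepsilon$ and the cycle $uaa'$ has value $3\varepsilon$. These values cancel, so the two cycles trace their faces in the same sense. This proves $(ii)$.
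\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} confirms~\cite[Theorem~3.1]{LLS}: adding an arbitrary edge to a planar graph with at most one triangle leaves it $3$-colorable. The statement of~\cite{LLS} on precolored faces of length at most $4$ also stands, as it follows from Aksenov's work (see~\cite[Theorem~1.3]{DL2}).

On the other hand,~\cite[Theorem~1.11]{LLS} needs a correction too. It asserts that, in a planar graph with at most one triangle, the independent neighborhood of a vertex of degree $3$ can be colored with one color unless the graph contains $K_4'$. Here $K_4'$ is $K_4$ with the three edges at one vertex subdivided once, and this center must have degree $3$ in the whole graph.

A counterexample arises by replacing a triangle vertex of $K_4'$ by a patch in the sense of~\cite{BDKLY}. Take a $6$-cycle $t_1t_3t_2qu_3r$, and join a vertex $c$ inside it to $t_3,q,r$. Outside it, add the edge $t_1t_2$ and a vertex $w$ with paths $wu_1t_1$, $wu_2t_2$, and $wu_3$. The only triangle is $t_1t_2t_3$. If $u_1,u_2,u_3$ share a color, then $t_3,q,r$ get three different colors, and $c$ cannot be colored. The center of a copy of $K_4'$ would have to be $q$ or $r$, but each has only two neighbors outside the triangle.

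It would be interesting to describe all exceptions to that statement, as Theorem~\ref{thm:exact} does for two precolored vertices.

\end{document}
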